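# Eliminating Charges from Active Membranes: A Solution to the P Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract**

P systems with active membranes solve hard problems in polynomial time by dividing their membranes and passing information through electrical charges. In 2005 Păun conjectured that the charges cannot be avoided. In its standard form, known as the P conjecture, the claim is that systems without charges, with dissolution and elementary division, decide only the languages in $\mathbf{P}$. This paper shows that they decide exactly the languages in $\mathbf{P}^{\#\mathbf{P}}$, as do the systems with charges. The conjecture is therefore false unless $\mathbf{P}=\mathbf{P}^{\#\mathbf{P}}$. The result holds even for uniform families of deterministic systems with a single level of membranes inside the skin. The proof is a modular transformation in which the work of the charges is done by intermediate objects that compete for a membrane.

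## 1 Introduction

A good way to understand a model of computation is to remove its features one at a time. Each attempt has one of two outcomes:

1. The feature can be simulated by the others. We then have a simpler normal form, to which further study can be restricted.
2. The model becomes weaker. We have then found one of the sources of its power.

In this paper we carry out this test for the electrical charges of *P systems with active membranes* [15]. Such a system is a tree of membranes containing multisets of objects. Objects are rewritten, cross membranes, dissolve them and divide them, all in parallel. Each membrane also carries a charge, which rules can test and change. Division of elementary (innermost) membranes suffices to solve $\mathbf{NP}$-complete problems in polynomial time [20], even with only two charges [1]. The exact power of elementary division with charges is $\mathbf{P}^{\#\mathbf{P}}$ [9, 10].

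Păun asked whether charges can be avoided altogether, and conjectured that they cannot [16, Problem F]. If membranes that contain other membranes may divide, then charges are unnecessary even for $\mathbf{PSPACE}$ [2]. The question therefore concerns elementary division. The *P conjecture* states that, with elementary division and dissolution but without charges, polynomial time yields only $\mathbf{P}$.

The conjecture has been confirmed in several special cases:

- systems without dissolution [7];
- systems whose divisions produce two identical membranes [14];
- systems with only dissolution and division, where each membrane initially has at most one child [19];
- deterministic systems of depth one without send-in rules [11].

Further restricted systems are studied in [5, 6], and [8] is a recent account. To our knowledge, the best bounds for the general case have been $\mathbf{P}$ from below and $\mathbf{P}^{\#\mathbf{P}}$ from above [9].

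We show that the upper bound is the truth. Every language in $\mathbf{P}^{\#\mathbf{P}}$ is decided in polynomial time by a uniform family of deterministic systems without charges, of depth one. In particular, such systems solve $\mathbf{NP}$-complete problems.

Our method resembles that of Antoniou, Billington, Governatori and Maher [3], who eliminate priorities and defeaters from defeasible logic. They place fresh intermediate literals between the body and the head of a rule, so that ordinary conflicts over these literals do the work of the missing feature. They use a positive and a negative copy of each atom, and they transform a theory piece by piece. We use their notion of incrementality, though none of their theorems.

Here the ordinary conflict is that a membrane serves only one object per step. We route each literal of a formula through an intermediate object, which must queue for the membrane. The time at which the queue empties reveals whether the formula is true.

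Section 2 defines the systems, and section 3 analyses the queue. Section 4 introduces modules and shows that they can be combined without interference. Section 5, the main section, presents

- a normal form for $\mathbf{P}^{\#\mathbf{P}}$ computations;
- a module that counts assignments;
- a module that subtracts exponentially large numbers.

It then assembles these into the transformation, and discusses which of the remaining ingredients are needed.

## 2 Basics of Active Membranes

### 2.1 An Informal Presentation

Every rule is triggered by a single object. *Evolution rules* rewrite an object where it is, and any number of them can be applied in a membrane at once. The other rules move an object across a membrane, dissolve the membrane or divide it. They are called *blocking*, because a membrane takes part in at most one of them per step.

With charges, one object can change the charge of a membrane and so switch the rules of another object on or off. Without charges this is impossible. There are no priorities either: when different objects claim a membrane, any of them may get it.

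One kind of interaction is nevertheless reliable. If the competing objects are *identical*, it does not matter which one wins. The others must wait, and waiting takes a predictable amount of time.

### 2.2 Formal Definition

A *system without charges* consists of an alphabet of objects, an initial configuration and a finite set of rules. A *configuration* is a rooted unordered tree of labelled membranes, each containing a multiset of objects. We identify isomorphic configurations. Initially the labels are distinct. The root is the *skin* and has label $0$. A leaf other than the skin is *elementary*.

There are five kinds of rules, where $a,b,c$ are objects, $w$ is a multiset and $h$ is a label. We write $\lambda$ for the empty multiset.

- *Evolution*, $[a\to w]_h$: an object $a$ inside $h$ is replaced by $w$.
- *Send-in*, $a[\,]_h\to[b]_h$: an object $a$ in the parent of $h$ enters $h$ as $b$.
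- *Send-out*, $[a]_h\to[\,]_h\,b$: an object $a$ leaves $h$ as $b$.
- *Dissolution*, $[a]_h\to b$: the membrane disappears, $a$ becomes $b$, and the contents pass to the parent.
- *Elementary division*, $[a]_h\to[b]_h[c]_h$: an elementary membrane is replaced by two copies. The triggering object becomes $b$ in one and $c$ in the other, and all other objects are duplicated.

The skin neither dissolves nor divides, and objects that leave it do not return.

We use the standard maximally parallel semantics [12, 15]. In each *step*, a collection of rule applications is chosen such that

1. no occurrence of an object is used twice;
2. no membrane is the membrane $h$ of two blocking applications;
3. no application can be added without violating 1 or 2.

The applications take effect from the inside out. In particular, the objects in a membrane evolve before that membrane divides or dissolves. An object produced in a step can be used only in later steps. *Time $t$* refers to the configuration after $t$ steps. A computation halts when no rule is applicable.

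A system is *deterministic* if every reachable configuration has at most one successor. It is *shallow* if every membrane other than the skin is a child of the skin.

### 2.3 Complexity Classes

A system is a *recognizer* if all its computations halt, and each sends exactly one object $\mathit{yes}$ or $\mathit{no}$ out of the skin, in its last step. It is *confluent* if all its computations give the same answer.

A family $(\Pi_x)$ of confluent recognizers *decides $L\subseteq\{0,1\}^*$ in polynomial time* if $\Pi_x$ halts within polynomially many steps in $|x|$ and answers $\mathit{yes}$ exactly when $x\in L$. The family is *semi-uniform* if $\Pi_x$ can be computed from $x$ in polynomial time. It is *uniform* if $\Pi_x$ is obtained by adding an input multiset to a fixed membrane of a system $\Pi_{|x|}$, where the multiset is computed from $x$, and the system from $1^{|x|}$, in polynomial time. Multisets are written out in unary.

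The class $\mathbf{P}^{\#\mathbf{P}}$ consists of the languages decidable in polynomial time with an oracle for a counting problem. It contains $\mathbf{NP}$. By binary search, it equals $\mathbf{P}^{\mathbf{PP}}$; see [4] for these classes. The following known result supplies our upper bound. Systems without charges are the special case in which every charge stays neutral.

**Theorem 1** (Leporati, Manzoni, Mauri, Porreca and Zandron [9]) *If a semi-uniform family of confluent recognizers with the five kinds of rules above, with or without charges, decides $L$ in polynomial time, then $L\in\mathbf{P}^{\#\mathbf{P}}$.*

## 3 An Analysis of Waiting

Consider a server and finitely many *jobs*, each with a nonnegative integer *release time*. In step $t+1$ the server serves one unserved job with release time at most $t$, whenever there is such a job. The steps in which it is busy do not depend on which jobs it picks. Such queues are classical [13]. We show that they can evaluate formulas.

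Throughout, a *formula* is a conjunction of $r\ge1$ clauses $C_1,\dots,C_r$, each a disjunction of exactly three occurrences of literals. A literal may be repeated within a clause.

**Definition 2** *Let $\varphi$ be a formula and $\alpha$ an assignment. The list $J(\varphi,\alpha)$ has one job for each occurrence of a literal in $\varphi$. For an occurrence in $C_i$, the release time is $3i$ if the literal is false under $\alpha$, and $3i-3$ if it is true. We write $f_i$ for the number of false occurrences in $C_i$.*

Each release time depends on just one variable. It is the server that combines the variables.

**Example 1** Let $\varphi=(x_1\vee x_1\vee x_2)\wedge(\neg x_1\vee x_2\vee x_2)$.

| $x_1x_2$ | $f_1,f_2$ | release times | busy steps |
|---|---|---|---|
| 00 | 3, 2 | 3, 3, 3, 3, 6, 6 | 4, 5, 6, 7, 8, 9 |
| 01 | 2, 0 | 0, 3, 3, 3, 3, 3 | 1, 4, 5, 6, 7, 8 |
| 10 | 1, 3 | 0, 0, 3, 6, 6, 6 | 1, 2, 4, 7, 8, 9 |
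| 11 | 0, 1 | 0, 0, 0, 3, 3, 6 | 1, 2, 3, 4, 5, 7 |

The server is busy in step 9 exactly for the two assignments that falsify $\varphi$.

**Proposition 3** *The last job of $J(\varphi,\alpha)$ is served in step $3r+\max_i f_i$. Hence no job is served after step $3r+3$, and a job is served in that step iff $\alpha$ falsifies $\varphi$.*

**Proof.** Let $D$ be the last busy step, and put $f_0=0$. For $0\le i\le r$, the jobs with release time at least $3i$ are those of the false occurrences in $C_i$ and all those of the later clauses. Their number is

$$n_i=f_i+3(r-i).$$

If $n_i>0$, these jobs are served in distinct steps after step $3i$, so $D\ge 3i+n_i=3r+f_i$. If $n_i=0$, then $f_i=0$, and the same inequality follows from the case $i=0$.

Conversely, let $t\ge0$ be least such that all the steps $t+1,\dots,D$ are busy. Either $t=0$ or step $t$ is idle. In both cases no job with release time less than $t$ remains at time $t$. So the $D-t$ jobs served from then on have release time at least $t$, and the first of them has release time exactly $t$. Thus $t=3i$ for some $0\le i\le r$, and $D\le 3i+n_i=3r+f_i$.

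Finally, $\alpha$ falsifies $\varphi$ iff $f_i=3$ for some $i$. □

## 4 Properties of Modules

We will build systems from parts that communicate through the skin. A part passes a number to another part by delivering that many copies of an object at an agreed time.

**Definition 4** *A module consists of some elementary membranes with their initial contents, some initial objects for the skin, and a set of rules. Each rule either carries the label of one of these membranes or is an evolution rule with label $0$. The objects are divided into inputs, outputs and private objects. Inputs are neither present initially nor produced by the rules. Outputs are not consumed in the skin, whether by evolution or by send-in.*

To *run* a module we place it inside a skin and *supply* copies of its inputs to the skin at specified times. Time continues even when no rule is applicable. The module *delivers $K$ copies of $q$ at time $t$* if $K$ copies of the output $q$ arrive in the skin in step $t$, and none arrives in any other step. It is *finished at time $t$* if none of its rules is applicable at that time or later.

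Modules $\mathcal M_1,\mathcal M_2,\dots$ are *compatible* if the following conditions hold:

- their membranes have distinct labels;
- a private object of one module occurs in no other;
- each object is an input of at most one module;
- an output of $\mathcal M_i$ is an input of $\mathcal M_j$ only if $i<j$.

Several modules may have the same output, in which case their deliveries add up.

**Proposition 5** *In a run of a union of compatible modules, each module performs a run of its own, in which its supply consists of the external supply and the deliveries of earlier modules. In particular, if each module has only one run under that supply, then the union has only one run.*

**Proof.** A rule application uses one object and blocks at most one membrane. No rule of a module blocks the skin. The other membranes, and the objects inside them, are used only by the module to which they belong. An object in the skin can be consumed only by the module for which it is private or an input.

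Hence applications from different modules never compete, and a collection of applications is maximal iff its restriction to each module is maximal. A module is affected by the others only through the arrival of its inputs, and these come from earlier modules. The claim follows by induction along the sequence. □

We use one abbreviation. For an object $a$ and $d\ge1$, the *delay object* $a\langle d\rangle$ is a private object with the rule

$$[a\langle d\rangle\to a\langle d-1\rangle]_h,\qquad\text{where } a\langle0\rangle=a.$$

Here $h$ is the label of the membrane in which the delay object is introduced. Thus $a\langle d\rangle$ becomes $a$ after $d$ steps. The necessary delay objects and their rules are understood to belong to each module. The private objects released by the dissolutions below have no rules in the skin, and remain there unused.

## 5 Transformations of Counting Programs

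### 5.1 A Normal Form for Counting Computations

Let $\varphi$ be a formula over $x_1,\dots,x_v$, and let $\beta\in\{0,1\}^k$ with $k\le v$. We write $\#\varphi(\beta)$ for the number of satisfying assignments that give $x_1,\dots,x_k$ the values $\beta$.

**Definition 6** *A counting program with $n$ inputs is a nonempty sequence of instructions $(\varphi_k,\theta_k)$, for $n\le k<m$. Here $\varphi_k$ is a formula over $v_k\ge k$ variables, and $\theta_k$ is an integer with $0\le\theta_k\le2^{v_k-k}$, written in binary. On input $\beta_1\dots\beta_n$ the program computes further bits by*

$$\beta_{k+1}=1\quad\text{iff}\quad\#\varphi_k(\beta_1\dots\beta_k)>\theta_k .$$

*Its result is $\beta_m$.*

The following normal form is obtained by standard arguments.

**Proposition 7** *For every $L\in\mathbf{P}^{\#\mathbf{P}}$ one can compute from $1^n$, in polynomial time, a counting program whose result on each $x\in\{0,1\}^n$ is $1$ iff $x\in L$.*

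**Proof.** Take a polynomial-time machine that decides $L$ with an oracle $A\in\mathbf{PP}$. There are a polynomial $p$ and a polynomial-time predicate $V$ such that $w\in A$ iff $V(w,y)$ holds for more than half of the strings $y\in\{0,1\}^{p(|w|)}$.

By clocking the machine and adding dummy queries, we may assume that on inputs of length $n$ it runs in polynomial time and asks exactly $m-n-1$ queries, whatever the answers. Let $\rho\ge1$ be a polynomial bound on $p(|w|)$ for all these queries.

For $n\le k<m$ we define a predicate $W_k(\beta_1\dots\beta_k,y)$, where $y\in\{0,1\}^\rho$. Run the machine on $\beta_1\dots\beta_n$, using $\beta_{n+1},\dots,\beta_k$ as the answers to its first queries.

- If $k<m-1$, continue to the next query $w$, and evaluate $V$ on $w$ and the first $p(|w|)$ bits of $y$.
- If $k=m-1$, return the verdict of the machine and ignore $y$.

Then $W_k$ holds for more than $\theta_k=2^{\rho-1}$ strings $y$ iff the next answer, or the verdict, is positive.

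A circuit of NAND gates for $W_k$ can be computed in polynomial time. Following Tseitin [18], introduce a variable for each gate. For a gate $g$ with arguments $a,b$, take the clauses $a\vee g$, $\;b\vee g$ and $\neg a\vee\neg b\vee\neg g$. Add a clause asserting the output, and repeat literals so that every clause has length three. Call the result $\varphi_k$, with the variables for $\beta_1,\dots,\beta_k$ listed first.

The gate clauses determine the gate variables uniquely. So $\#\varphi_k(\beta_1\dots\beta_k)$ is the number of strings $y$ satisfying $W_k$. By induction on $k$, the program computes the oracle answers and then the verdict. □

### 5.2 Simulating the Evaluation of Formulas

The first module generates all assignments by division, in the usual way [15, 20]. Charges would normally be used to check the clauses. We use the queue of section 3 instead.

**Definition 8** *Let $\varphi$ be a formula with $r$ clauses over $x_1,\dots,x_v$, let $0\le k\le v$, and let $s\ge0$. The module $\mathit{count}(\varphi,k,s)$ has inputs $p_j^0,p_j^1$ for $1\le j\le k$, and output $q$. It has one membrane $h$, which initially contains*

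$$e\langle s+v+3r+4\rangle\qquad\text{and}\qquad g_j\langle s+j-1\rangle\ \text{ for }k<j\le v.$$

*Its rules, for $\gamma\in\{0,1\}$, are*

$$
\begin{array}{lll}
(1)& p_j^\gamma[\,]_h\to[x_j^\gamma]_h & 1\le j\le k\\
(2)& [g_j]_h\to[x_j^0]_h[x_j^1]_h & k<j\le v\\
(3)& [x_j^\gamma\to w_{j,\gamma}]_h & 1\le j\le v\\
(4)& [a]_h\to[b]_h[b]_h &\\
(5)& [b\to q]_h,\quad [q\to\lambda]_h &\\
(6)& [e]_h\to\sharp &
\end{array}
$$

*The multiset $w_{j,\gamma}$ contains one object for each occurrence of $x_j$ or $\neg x_j$ in $\varphi$. For an occurrence in $C_i$, this object is $a\langle v-j+3i\rangle$ if the literal is false when $x_j=\gamma$, and $a\langle v-j+3i-3\rangle$ if it is true.*

The copies of $a$ are the jobs, and rule (4) serves them. We use a division here because it occupies the membrane while leaving a trace $b$ inside. By rules (5), a trace disappears after two steps. When the membrane finally dissolves, only a trace from the last possible busy step can escape.

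**Theorem 9** *Let $\beta\in\{0,1\}^k$. Supply $\mathit{count}(\varphi,k,s)$ with one copy of $p_j^{\beta_j}$ at time $s+j-1$ for each $j\le k$, and with nothing else. Then it has exactly one run. It delivers*

$$2^{3r}\bigl(2^{v-k}-\#\varphi(\beta)\bigr)$$

*copies of $q$ at time $s+v+3r+5$, and is finished at that time.*

**Proof.** Put $u=s+v+1$. No object has two rules in the same region, so the only possible choices concern which object uses a membrane.

An object $x_j^\gamma$ can appear only at time $s+j$ or later, and so no $a$ is present before time $u$. The object $e$ first appears at time $u+3r+3$. We consider three phases.

*Steps $1$ to $u$.* Up to step $s$ only delay objects evolve. In step $s+j$, for $1\le j\le v$, each membrane is claimed by exactly one object. If $j\le k$, there is still only one membrane, and that object is $p_j^{\beta_j}$. If $j>k$, it is $g_j$. Step $u$ involves only evolution. So at time $u$ there is exactly one membrane for each assignment $\alpha$ extending $\beta$.

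In the history of that membrane, $x_j^{\alpha_j}$ is present at time $s+j$ and is rewritten in step $s+j+1$. An object $a\langle v-j+d\rangle$ produced in that step becomes $a$ at time

$$(s+j+1)+(v-j+d)=u+d.$$

Every later division passes it to both copies. Hence the copies of $a$ appear at the release times of $J(\varphi,\alpha)$, shifted by $u$.

*Steps $u+1$ to $u+3r+3$.* The only objects that claim a membrane are copies of $a$. By maximality, rule (4) is applied exactly once in each membrane that contains an $a$, and the choice of copy makes no difference. The two resulting membranes are identical. Each inherits the remaining copies of $a$ and the delay objects. So all descendants of the membrane for $\alpha$ are identical at each time, and each follows the server of section 3.

By Proposition 3, all $3r$ jobs are served in this phase. Each service doubles the number of descendants, so at its end there are $2^{3r}$ of them. A job is served in step $u+3r+3$ iff $\alpha$ falsifies $\varphi$. Every earlier $b$ has been rewritten by then. Thus, at time $u+3r+3$, each descendant contains one $b$ if $\alpha$ falsifies $\varphi$, and none otherwise.

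*Step $u+3r+4=s+v+3r+5$.* Only $e$ claims each membrane, and dissolves it. In the same step any $b$ becomes $q$, and any $q$ already present is erased. So the skin receives $2^{3r}$ copies of $q$ for each falsifying extension of $\beta$, and there are $2^{v-k}-\#\varphi(\beta)$ such extensions.

No object left a membrane earlier. No membrane $h$ remains, so the module is finished. □

**Example 2** For the formula of Example 1, with $k=s=0$, there are four membranes at time 2 and $4\cdot2^6$ membranes at time 12. In step 13 they dissolve and release $2\cdot2^6$ copies of $q$.

### 5.3 Simulating the Comparison of Numbers

We must now compare an exponentially large number of objects with a threshold. Porreca, Leporati, Mauri and Zandron [17] do this with charges, using many membranes that each absorb one object. We combine their idea with the familiar test in which an early dissolution disables a timer; see for example [12].

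For an integer $y$, write $y^+=\max(y,0)$.

**Definition 10** *Let $0\le\ell\le s$. The module $\mathit{sub}(\ell,s)$ has input $p$ and output $q$. It has one membrane $h$, which initially contains $g_\ell$ and $e\langle s+3\rangle$. Its rules are*

$$
\begin{array}{lll}
(7)& [g_j]_h\to[g_{j-1}]_h[g_{j-1}]_h & 1\le j\le\ell\\
(8)& p[\,]_h\to[o\langle1\rangle]_h &\\
(9)& [o]_h\to\sharp &\\
(10)& [e]_h\to q &
\end{array}
$$

A membrane that receives an input is dissolved by rule (9), just before its timer could produce $q$. The delay in rule (8) lets surplus inputs enter without competing with this dissolution.

**Theorem 11** *Supply $\mathit{sub}(\ell,s)$ with $K\le2^{\ell+1}$ copies of $p$ at time $s$, and with nothing else. Then it has exactly one run. It delivers $(2^\ell-K)^+$ copies of $q$ at time $s+4$, and is finished at that time.*

**Proof.** Put $M=2^\ell$. At time $s$ there are $M$ identical membranes, and rule (7) no longer applies.

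In step $s+1$, by maximality, exactly $\min(K,M)$ membranes receive an object. Call these membranes *occupied*. Since the membranes were identical, the resulting configuration is unique.

In step $s+2$ each $o\langle1\rangle$ becomes $o$. If $K\le M$, no $p$ remains. Otherwise all the membranes are occupied and identical, and the remaining $K-M\le M$ inputs enter distinct membranes. Again the result is unique.

At time $s+2$ there is no $p$, and each occupied membrane contains exactly one $o$. So in step $s+3$ precisely the occupied membranes dissolve. The objects they release, including their timers $e$, have no rules in the skin.

At time $s+3$ there remain $(M-K)^+$ membranes, each containing $e$. In step $s+4$ each dissolves by rule (10) and yields one $q$. No membrane $h$ remains. □

We also need constants. Let $s\ge1$ and $0\le K<2^{s+1}$. The module $\mathit{const}(K,s)$ has no membranes and no inputs. For each position $j$ at which the binary expansion of $K$ has a one, it places $c_j\langle s-j\rangle$ in the skin. Its rules are

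$$[c_j\to c_{j-1}c_{j-1}]_0\qquad(1\le j\le s),$$

and its output is $c_0$. The object $c_j\langle s-j\rangle$ waits for $s-j$ steps and then doubles $j$ times. So the module has one run, delivers $K$ copies of its output at time $s$, and is then finished.

### 5.4 Simulating a Counting Program

We transform a program one instruction at a time. After $k$ bits are known, bit $j$ is represented by one of the two objects $z_{k,j}^0$ and $z_{k,j}^1$.

**Definition 12** *Let $(\varphi,\theta)$ be the instruction that computes bit $k+1$, where $\varphi$ has $v$ variables and $r$ clauses. For $t\ge0$ put*

$$\ell=v-k+3r,\qquad M=2^\ell,\qquad s=t+v+3r+6,\qquad t'=s+13.$$

*The module $\mathit{block}(\varphi,\theta,k,t)$ is the union of the following eight modules, taken with distinct labels and private objects:*

1. *the rules $[z_{k,j}^\gamma\to p_j^\gamma\langle j-1\rangle\;z_{k+1,j}^\gamma\langle t'-t-1\rangle]_0$, for $1\le j\le k$ and $\gamma\in\{0,1\}$;*
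2. *$\mathit{count}(\varphi,k,t+1)$, with inputs $p_j^\gamma$ and output $q_1$;*
3. *$\mathit{const}(2^{3r}\theta,s)$, with output $q_1$;*
4. *$\mathit{sub}(\ell,s)$, with input $q_1$ and output $q_2$;*
5. *$\mathit{const}(M-1,s+4)$, with output $q_2$;*
6. *$\mathit{sub}(\ell,s+4)$, with input $q_2$ and output $q_3$;*
7. *the rule $[q_3\to q_4\;z_{k+1,k+1}^0\langle4\rangle]_0$;*
8. *$\mathit{sub}(0,s+9)$, with input $q_4$ and output $z_{k+1,k+1}^1$.*

*The inputs of the block are the objects $z_{k,j}^\gamma$, and its outputs are the objects $z_{k+1,j}^\gamma$. All its other objects are private.*

The first subtraction compares the count with the threshold. The second reduces the difference to a single bit, and the third computes the complement of that bit. Since $\ell\le s$ and $2^{3r}\theta\le M$, all the parameters are admissible.

**Theorem 13** *Supply $\mathit{block}(\varphi,\theta,k,t)$ at time $t$ with one copy of $z_{k,j}^{\beta_j}$ for each $j\le k$, and with nothing else. Let $\beta_{k+1}$ be the bit computed by the instruction. Then the block has exactly one run. At time $t'=t+v+3r+19$ it delivers one copy of $z_{k+1,j}^{\beta_j}$ for each $j\le k+1$. It delivers nothing else, and is finished at time $t'$.*

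**Proof.** The eight modules are compatible in the order listed, so Proposition 5 applies. Put $S=\#\varphi(\beta_1\dots\beta_k)$.

Module 1 has one run. It delivers $p_j^{\beta_j}$ at time $t+j$, and $z_{k+1,j}^{\beta_j}$ at time $t'$. The former are the times required by module 2. By Theorem 9, module 2 delivers $M-2^{3r}S$ copies of $q_1$ at time $s$.

Together with module 3, this supplies $M-2^{3r}S+2^{3r}\theta\le2M$ copies of $q_1$ to module 4. By Theorem 11, module 4 delivers

$$E=2^{3r}(S-\theta)^+$$

copies of $q_2$ at time $s+4$. We have $0\le E\le M$, and $E>0$ iff $\beta_{k+1}=1$.

Together with module 5, this supplies $E+M-1\le2M$ copies of $q_2$ to module 6. So module 6 delivers

$$(1-E)^+=1-\beta_{k+1}$$

copies of $q_3$ at time $s+8$.

Module 7 has one run. It delivers $1-\beta_{k+1}$ copies of $q_4$ at time $s+9$, and the same number of copies of $z_{k+1,k+1}^0$ at time $s+13$. By Theorem 11, module 8 delivers $\beta_{k+1}$ copies of $z_{k+1,k+1}^1$ at time $s+13$.

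Each of the eight modules has one run and is finished by time $s+13=t'$. □

**Theorem 14** *From a counting program with $n$ inputs one can construct, in polynomial time, a shallow system without charges with the following property. When $z_{n,1}^{\beta_1}\cdots z_{n,n}^{\beta_n}$ is added to its skin, the system is a deterministic recognizer, and it answers $\mathit{yes}$ iff the result of the program on $\beta_1\dots\beta_n$ is $1$. It halts after*

$$1+\sum_{k=n}^{m-1}(v_k+3r_k+19)$$

*steps, where $r_k$ is the number of clauses of $\varphi_k$.*

**Proof.** Put $t_n=0$ and $t_{k+1}=t_k+v_k+3r_k+19$. Take the union of the modules $\mathit{block}(\varphi_k,\theta_k,k,t_k)$ for $n\le k<m$, with distinct labels and private objects. Add the two rules

$$[z_{m,m}^1]_0\to[\,]_0\,\mathit{yes},\qquad[z_{m,m}^0]_0\to[\,]_0\,\mathit{no}.$$

The blocks are compatible. By Proposition 5, Theorem 13 and induction on $k$, their union has exactly one run, in which the objects $z_{k,j}^{\beta_j}$ appear at time $t_k$. The timer of the last subtraction is active until step $t_m$, so the system does not halt earlier.

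The two added rules are not applicable before time $t_m$. At that time every block is finished, and the skin contains one copy of $z_{m,m}^{\beta_m}$ and none of $z_{m,m}^{1-\beta_m}$. Step $t_m+1$ sends out the correct answer, and no rule is applicable afterwards.

Initially there are $1+4(m-n)$ membranes, and all but the skin are elementary. The system has polynomially many chains of delay objects, each of length at most $t_m$. Every right-hand side has at most $3\max_k r_k$ objects, and every initial multiset has polynomial size. Exponentially large numbers occur only during the computation. So the system can be written out in polynomial time. □

The transformation is incremental in the spirit of [3]. Appending an instruction adds one block and moves the two answer rules, while the earlier blocks stay unchanged.

**Example 3** Take $n=0$ and the single instruction $(\varphi,0)$, where $\varphi$ has $v$ variables and $r$ clauses. The resulting system starts with five membranes and decides the satisfiability of $\varphi$ in $v+3r+20$ steps.

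### 5.5 A Minimal Set of Ingredients

We can now state the main result. In each case the systems have only the five kinds of rules of subsection 2.2.

**Theorem 15** *For a language $L$ the following are equivalent:*

1. *$L\in\mathbf{P}^{\#\mathbf{P}}$.*
2. *$L$ is decided in polynomial time by a uniform family of deterministic shallow recognizers without charges.*
3. *$L$ is decided in polynomial time by a semi-uniform family of confluent recognizers without charges.*
4. *$L$ is decided in polynomial time by a semi-uniform family of confluent recognizers in which charges are allowed.*

**Proof.** Proposition 7 and Theorem 14 show that 1 implies 2. The system depends only on the length of the input, and the input multiset merely lists its bits. Statement 2 is a special case of 3, and 3 is a special case of 4. By Theorem 1, statement 4 implies 1. □

**Corollary 16** *The P conjecture, for uniform or for semi-uniform families, holds iff $\mathbf{P}=\mathbf{P}^{\#\mathbf{P}}$. In particular, it implies $\mathbf{P}=\mathbf{NP}$.*

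Thus charges can be removed together with nondeterminism, semi-uniformity and deeper nesting. Moreover, the systems of Theorem 14 use send-out rules only to announce the answer.

Three of the remaining ingredients cannot be removed, unless $\mathbf{P}=\mathbf{P}^{\#\mathbf{P}}$. This follows from the known special cases of the conjecture. The families in statement 2 decide only languages in $\mathbf{P}$ if we forbid any one of the following:

- dissolution rules [7];
- division rules $[a]_h\to[b]_h[c]_h$ with $b\ne c$ [14];
- send-in rules [11].

In particular, the special case in [11] does not survive the addition of send-in rules, even when its other two restrictions are kept.

## 6 Conclusion

This paper determined the power of P systems with active membranes that have dissolution and elementary division but no charges. In polynomial time they decide exactly the languages in $\mathbf{P}^{\#\mathbf{P}}$. So the answer to Păun's question is that charges can be avoided completely, and the P conjecture fails unless counting problems can be solved in polynomial time.

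The proof rests on the fact that a membrane serves one object at a time. Inside a membrane, this turns release times that depend on single variables into the value of a whole formula. Between the skin and exponentially many membranes, it subtracts one number from another. Dissolution makes both results available to the rest of the system.

Our construction uses send-in rules for the subtraction, and evolution rules throughout. It does not determine the power of confluent systems of arbitrary depth when either kind of rule is forbidden.
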